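\documentclass[aps,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Gravitational confinement of interacting quintessence in the induced matter theory of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interacting quintessence has been derived in the induced matter theory from the Ponce de Leon metric, for a power-law expansion and an exponential potential. In that solution freely falling dark matter leaves our hypersurface. We show that every analytic, spatially flat model, with any potential and any interaction, is induced during its whole history by a 5D Ricci-flat space in which the dark matter world lines are 5D geodesics. For periodic space we find the optimal bound, over all such Ricci-flat spaces, on the tidal force that pulls matter back to the hypersurface. This force can be restoring at all times if and only if the expansion accelerates and $\dot a$ is bounded. For any finite epoch we give a confining 5D metric in terms of linear wave equations, and we prove that confinement survives all small analytic perturbations of the 4D model, with no symmetry assumed.
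\end{abstract}

\maketitle

\section{Introduction}

Observations of type Ia supernovae indicate that the expansion of the universe is accelerating \cite{SN}. In quintessence models the cause is a scalar field with a potential $V(\phi)$. If this field exchanges energy with dark matter, the ratio of the two densities can remain constant while the universe accelerates, which eases the coincidence problem \cite{Amendola,ZPC}.

The induced matter theory offers a geometrical origin for such sources \cite{WP,OW}. Spacetime is a hypersurface of a 5D Ricci-flat space, the bulk, and its Einstein tensor is read as matter. The Campbell-Magaard theorem ensures that any analytic spacetime arises locally in this way \cite{DR}. Reyes and Madriz Aguilar \cite{RM} obtained interacting quintessence on a hypersurface of the Ponce de Leon metric \cite{PdL}, with scale factor $a\propto t^{\sigma}$, a constant density ratio and an exponential potential. Other expansion histories and potentials follow from the Liu-Mashhoon-Wesson metrics \cite{LW,Corr}, and an interacting model with matter in the bulk appears in \cite{IIDE}. All these bulks share the isotropy of the 4D universe.

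Such a scenario describes what observers see only if they remain on the hypersurface, and here there is no brane to hold them. A free particle with velocity $u$ stays on it only if the extrinsic curvature obeys $K(u,u)=0$ \cite{Seahra02,NoForce}. Seahra and Wesson \cite{SW} showed that confining all geodesics requires $K=0$, and hence traceless induced matter. For other matter they invoked a non-gravitational force of unknown origin. Seahra \cite{Seahra03} found the stability condition when $K=0$; see also \cite{DRST}, and \cite{Maartens} for tidal forces off a brane. None of this confines a quintessence universe gravitationally in a vacuum bulk. The hypersurface of \cite{RM} is described there as confining, but we shall see that it is not.

In this paper we determine when the dark matter flow can be confined by 5D vacuum gravity alone. The key is to drop the isotropy of the bulk while keeping that of the induced universe. Anisotropic bulks have been used before for anisotropic branes \cite{Aniso}, but to our knowledge not for this purpose. In section II we set up the equations. In section III we confine an arbitrary interacting quintessence model and obtain the optimal restoring force, which is our main result. In section IV we build an explicit bulk. In section V we remove the symmetry of the 4D spacetime, and section VI contains final comments. The signature is $(-,+,+,+,+)$ and the speed of light is one. Greek indices run from 0 to 3 and Latin indices from 1 to 3. Analytic means real analytic.

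\section{The induced matter equations and confinement}

Let $(\Sigma,g)$ be a 4D spacetime, and let the unit timelike vector field $u$ be the dark matter velocity. A \emph{bulk} is a smooth Ricci-flat Lorentzian 5-manifold that contains $(\Sigma,g)$ as a hypersurface, with unit normal $n$. No symmetry or completeness is assumed. Let $K_{\alpha\beta}=\langle{}^{(5)}\nabla_\alpha n,e_\beta\rangle$, $\kappa=K^\alpha{}_\alpha$ and $E_{\alpha\beta}=\langle{}^{(5)}R(e_\alpha,n)n,e_\beta\rangle$. The Gauss-Codazzi equations give
\begin{gather}
\nabla^\alpha(K_{\alpha\beta}-\kappa g_{\alpha\beta})=0,\qquad \kappa^2-K_{\alpha\beta}K^{\alpha\beta}=R,\label{con}\\
R_{\alpha\beta}=\kappa K_{\alpha\beta}-K_{\alpha\gamma}K^\gamma{}_\beta-E_{\alpha\beta}.\label{ric}
\end{gather}
The induced matter is defined by $8\pi G\,T^{(IM)}_{\alpha\beta}=G_{\alpha\beta}$, with the right side expressed through (\ref{con}) and (\ref{ric}). So a bulk induces a given source exactly when $g$ solves the Einstein equations with that source.

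We shall use the following converse \cite[Lemmas 1 and 2]{DR}. If $g$ and $K$ are analytic and satisfy (\ref{con}), then near each point of $\Sigma$ there is a unique analytic Ricci-flat metric $dl^2+g_l$ with $g_l=g$ and $\partial_lg_l=2K$ at $l=0$. By uniqueness these metrics agree on overlaps. Hence an analytic solution of (\ref{con}) on all of $\Sigma$ gives a bulk containing all of $\Sigma$.

Since ${}^{(5)}\nabla_uu=\nabla_uu-K(u,u)\,n$, we call a bulk \emph{confining} if
\begin{equation}
K(u,u)=0\quad\text{on }\Sigma .
\end{equation}
No force along the fifth dimension is then needed, and flow lines that are 4D geodesics are also 5D geodesics. For the metric used in \cite{RM},
\begin{equation}
dS^2=-l^2d\tau^2+\tau^{2\sigma}l^{2\sigma/(\sigma-1)}\delta_{ij}dx^idx^j+(\sigma-1)^{-2}\tau^2dl^2,
\end{equation}
the hypersurface $l=l_0$ has $n=|\sigma-1|\tau^{-1}\partial_l$. Thus $K(u,u)=-|\sigma-1|/t\neq0$, where $t=l_0\tau$. This is a scalar, so no change of coordinates makes that bulk confining.

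By geodesic deviation, a particle displaced by $y\,n$ from a confined geodesic has a relative acceleration with normal component $-\E y$, where
\begin{equation}
\E=E(u,u).
\end{equation}
We say that a confining bulk \emph{traps} where $\E>0$. For $K=0$ this is the criterion of \cite{Seahra03}.

In an orthonormal frame $(u,e_i)$ a confining $K$ has components
\begin{equation}
K(u,e_i)=J_i,\qquad K(e_i,e_j)=\tfrac13\kappa\,\delta_{ij}+S_{ij},\qquad S_{ii}=0 .
\end{equation}
The second equation in (\ref{con}) becomes
\begin{equation}
\tfrac23\kappa^2+2|J|^2-|S|^2=R.\label{gauss}
\end{equation}
Let $\rho$ and $p$ be the induced density and mean pressure measured by $u$, so that $G(u,u)=8\pi G\rho$ and $R_{\alpha\beta}u^\alpha u^\beta=4\pi G(\rho+3p)$. Equation (\ref{ric}) gives the first of the identities
\begin{equation}
\E=-4\pi G(\rho+3p)-|J|^2=\tfrac13\kappa^2-8\pi G\rho-\tfrac12|S|^2 ,\label{tidal}
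\end{equation}
and the second follows on eliminating $|J|^2$ with (\ref{gauss}).

Finally, let $\theta$, $\varsigma_{\alpha\beta}$ and $A^\alpha$ be the expansion, shear and acceleration of $u$. Contracting the first equation in (\ref{con}) with $u$ gives
\begin{equation}
\nabla_\alpha(\kappa u^\alpha-J^\alpha)=\tfrac23\theta\kappa+J\cdot A-S\cdot\varsigma .\label{balance}
\end{equation}

\section{A confined quintessence scenario with interacting dark energy}

We take $\Sigma=I\times\mathbb T^3$, where $I$ is any open interval and $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with
\begin{equation}
g=-dt^2+a^2(t)\delta_{ij}dx^idx^j,\qquad u=\partial_t,\qquad H=\dot a/a .\label{frw}
\end{equation}
The size of the periodic box can be absorbed in $a$, and all the bulks we construct lift to spatial sections $\mathbb R^3$. The flow lines are 4D geodesics.

With $e_i=a^{-1}\partial_i$ we have $K^{ti}=-J_i/a$ and $K^{ij}=(\frac13\kappa\delta_{ij}+S_{ij})/a^2$. The first equation in (\ref{con}) then reads
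\begin{equation}
\partial_t(a\kappa)=\partial_iJ_i,\qquad \partial_t(a^4J_i)=a^3\partial_j\big(S_{ij}-\tfrac23\kappa\delta_{ij}\big),\label{cod}
\end{equation}
and in (\ref{gauss}) we have $R=6(\ddot a/a+H^2)$.

By (\ref{cod}), the spatial average $q=\langle a\kappa\rangle$ is independent of time. Each slice contains a point where $\kappa=q/a$. Evaluating (\ref{tidal}) there, we find in every confining bulk
\begin{equation}
\min_{x\in\mathbb T^3}\E(t,x)\le \E_q(t)\equiv\min\left\{\frac{3\ddot a}{a},\ \frac{q^2-9\dot a^2}{3a^2}\right\}.\label{bound}
\end{equation}

We now show that a single bulk comes arbitrarily close to this bound at all times. The tool is a corrugation of the kind introduced by Kuiper \cite{Kuiper}.

\medskip\noindent\textbf{Lemma.} \emph{Let $r\ge0$ and $\epsilon>0$ be continuous functions on $I$. There is an analytic complex function $\chi(t,z)$, $2\pi$-periodic in $z$, with $\big||\partial_z\chi|-r\big|<\epsilon$ and $|\partial_t\chi|<\epsilon$.}

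\smallskip\noindent\emph{Proof.} We may assume that $r$ is smooth. By Whitney's theorem \cite{Whitney}, a smooth function on the annulus $I\times S^1$ is approximated with its first derivatives by an analytic one, within any prescribed positive continuous error. So it is enough to find a smooth $\chi$.

Let $b(\alpha)=\frac1{2\pi}\int_0^{2\pi}e^{i\alpha\sin\vartheta}d\vartheta$. This is the Bessel function of order zero; let $j_0$ be one of its zeros. For smooth $F(t,z)$ and real $\alpha(t)$, averaging over periods gives
\begin{equation}
\int_0^zF(t,z')\,e^{i\alpha(t)\sin Nz'}dz'\longrightarrow b(\alpha(t))\int_0^zF(t,z')\,dz'\qquad(N\to\infty).\label{avg}
\end{equation}
The convergence is uniform, together with that of the $t$-derivative, for $0\le z\le2\pi$ and $t$ in a compact set.

Choose an increasing sequence $t_m$, $m\in\mathbb Z$, tending to the two ends of $I$. Choose smooth real functions $\alpha_m$, supported in $(t_{m-1},t_{m+2})$ and equal to $j_0$ near $[t_m,t_{m+1}]$, such that those with indices of equal parity have disjoint supports. Then $\prod_mb(\alpha_m)\equiv0$. For integers $N_m$ put
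\[
F_1=r\prod_{m\ \rm even}e^{i\alpha_m\sin N_mz}\prod_{m\ \rm odd}b(\alpha_m),\qquad
F_2=r\prod_me^{i\alpha_m\sin N_mz},\qquad P_k=\int_0^zF_k\,dz' .
\]
Outside the even supports $F_1=0$. Near the support of an even $\alpha_m$, only the frequency $N_m$ enters $F_1$, and by (\ref{avg}) $P_1$ tends to $zr\prod_kb(\alpha_k)=0$ as $N_m\to\infty$. We can therefore fix the even $N_m$ so that $|P_1|+|\partial_tP_1|<\epsilon/4$ on $I\times[0,2\pi]$.

Outside the odd supports $F_2=F_1$. Near the support of an odd $\alpha_m$, (\ref{avg}) shows that $P_2\to P_1$ as $N_m\to\infty$. We fix the odd $N_m$ so that $|P_2|+|\partial_tP_2|<\epsilon/2$.

Now $\chi=P_2(t,z)-\frac{z}{2\pi}P_2(t,2\pi)$ is smooth and periodic. Since $|F_2|=r$, it satisfies both inequalities. $\square$

\medskip
Suppose that $a$ is analytic. Fix a real number $q$ and a continuous function $\delta(t)>0$, and define
\[
D=\frac R2-\frac{q^2}{3a^2},\qquad D_+=\max\{D,0\},\qquad\text{so that}\qquad \E_q=\frac{3\ddot a}{a}-D_+ .
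\]
With $z=x^3$, we take
\begin{equation}
\kappa=\frac qa,\qquad J_1+iJ_2=\frac{\partial_z\chi}{a^4},\qquad S_{13}+iS_{23}=\frac{\partial_t\chi}{a^3},\qquad S_{11}=-S_{22}=w(t,z),\label{wave}
\end{equation}
and $J_3=S_{12}=S_{33}=0$. Both equations (\ref{cod}) hold for any $\chi$ and $w$. Equation (\ref{gauss}) becomes
\begin{equation}
w^2=|J|^2-S_{13}^2-S_{23}^2-D.\label{w}
\end{equation}
The lemma, with $r=a^4(D_++\delta/2)^{1/2}$ and a small enough function $\epsilon$, provides an analytic $\chi$ with
\[
D_++\delta/4<|J|^2<D_++\delta,\qquad S_{13}^2+S_{23}^2<\delta/4 .
\]
The right side of (\ref{w}) is then positive and analytic, so its square root $w$ is analytic. Thus (\ref{wave}) is an analytic solution of (\ref{con}) on all of $\Sigma$, and it defines a confining bulk. By (\ref{tidal}), $\E=3\ddot a/a-|J|^2>\E_q-\delta$.

If $\E>0$ everywhere, (\ref{bound}) forces $\ddot a>0$ and $|\dot a|<|q|/3$. Conversely, if $\ddot a>0$ and $\dot a$ is bounded, we take $q>3\sup|\dot a|$ and $\delta=\E_q$. This proves our main result.

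\begin{theorem}\label{main}
Let $a>0$ be analytic on $I$, and let $g$ be given by (\ref{frw}) on $I\times\mathbb T^3$.

(i) In every confining bulk $q=\langle a\kappa\rangle$ is constant and (\ref{bound}) holds.

(ii) For every real $q$ and every continuous $\delta(t)>0$ there is an analytic confining bulk containing all of $\Sigma$, with $\kappa=q/a$ and $\E>\E_q-\delta$ everywhere.

(iii) A bulk that traps on all of $\Sigma$ exists if and only if $\ddot a>0$ on $I$ and $\dot a$ is bounded on $I$.
\end{theorem}

The obstruction in (iii) has a form that does not involve periodicity. Suppose only that a bulk confines with $\E\ge0$ on one comoving ball of radius $\ell$, for all $t\ge t_0$, and that $\dot a(t_0)>0$. By (\ref{tidal}) we have $|J|^2\le3\ddot a/a$ and $\kappa^2\ge9H^2>0$ there. Reversing $n$ if necessary, we may take $\kappa>0$. Let $\eta=\int_{t_0}^tdt/a$. Averaging the first equation (\ref{cod}) over the ball and using the Cauchy-Schwarz inequality gives
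\[
3\dot a\le C_0+\frac3\ell\int_{t_0}^t\sqrt{3\ddot a/a}\,dt\le C_0+\frac3\ell\sqrt{3\dot a\,\eta},
\]
with $C_0$ constant. Hence $\dot a\le C(1+\eta)$. If $\eta$ were bounded, $a$ would grow at most linearly and $\eta$ would diverge, a contradiction. We conclude:

\begin{theorem}\label{horizon}
If an expanding, spatially flat FRW universe has a future event horizon, that is $\int^\infty dt/a<\infty$, then no bulk traps any comoving ball for all late times.
\end{theorem}

We can now turn to the dark sector. Consider any solution of
\begin{equation}
\frac{3H^2}{8\pi G}=\rho=\rho_m+\tfrac12\dot\phi^2+V,\qquad \dot\rho_m+3H\rho_m=f,\qquad \dot\phi\,(\ddot\phi+3H\dot\phi+V')=-f,\label{model}
\end{equation}
with analytic $a$, where $f$ is the interaction function. Analyticity is automatic if, for instance, $V$ and $\beta$ are analytic and the field equation is $\ddot\phi+3H\dot\phi+V'=-\beta(\phi)\rho_m$. The bulks of Theorem \ref{main} induce exactly this dark matter and this scalar field, since the corrugation does not alter $g$. They confine the dark matter during the whole history, for any $V$ and $f$. The optimal force is
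\begin{equation}
\E_q=\min\left\{8\pi G\big(V-\dot\phi^2-\tfrac12\rho_m\big),\ \frac{q^2}{3a^2}-8\pi G\rho\right\}.
\end{equation}
Trapping at all times is therefore possible exactly when $V>\dot\phi^2+\rho_m/2$ and $a^2\rho$ is bounded.

The model of \cite{RM} has $a=t^\sigma$ with $\sigma>2$. Given any $T$, a choice $q>3\dot a(T)$ yields a bulk that confines for all $t>0$ and traps for $0<t\le T$. By Theorem \ref{horizon}, no bulk traps for ever.

Eternal trapping with a constant ratio $\mathsf r=\rho_m/\rho_\phi$ is nevertheless possible. Take $a=t+1/t$, so that $\ddot a>0$ and $0<\dot a<1$ for $t>1$. This is a horizonless acceleration of the type discussed in \cite{NoHor}. Set $\rho_m=\mathsf r\rho/(1+\mathsf r)$. Then $8\pi G\dot\phi^2=-2\dot H-3\mathsf rH^2/(1+\mathsf r)$, which is positive at late times if $\mathsf r<2$. Equations (\ref{model}) determine $V(\phi)$ and $f$, and Theorem \ref{main}(iii) applies on that late interval.

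\section{An explicit confining bulk}

When $J\neq0$, normal and tangential deviations are coupled. We now consider the stronger condition $J\equiv0$, that is $K(u,\cdot)=0$, under which they separate.

In this case $n$ is parallel along the flow lines. For $Z$ tangent to $\Sigma$, the Codazzi equation gives
\[
\langle{}^{(5)}R(Z,u)u,n\rangle=\pm\big[(\nabla_ZK)(u,u)-(\nabla_uK)(Z,u)\big]=0 .
\]
So the normal component $y$ of every Jacobi field along a flow line obeys
\begin{equation}
\ddot y+\frac{3\ddot a}{a}\,y=0 .\label{osc}
\end{equation}

By (\ref{cod}), $a\kappa$ now has a constant value $q$ on each flow line, and (\ref{gauss}) reads
\begin{equation}
a\ddot a+\dot a^2=\frac{q^2}9-\frac{a^2|S|^2}{6}.\label{nec}
\end{equation}
Thus $a\ddot a+\dot a^2$ must be bounded above. If $K$ is isotropic, so that $J=S=0$, then $a^2$ must be a polynomial of degree at most two. No isotropic bulk can therefore confine an accelerating power law or de Sitter space.

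Conversely, let $a$ be smooth, not necessarily analytic. Choose $q>0$ with $q^2>9(a\ddot a+\dot a^2)$ on $I$, and put
\[
s(t)=\left[\frac{q^2-9(a\ddot a+\dot a^2)}{3a^2}\right]^{1/2}.
\]
We use a metric of Einstein-Rosen type \cite{ER},
\begin{equation}
dS^2=e^{2\nu}(-dt^2+dl^2)+W^{2/3}\left[e^{2\psi}(dx^1)^2+(dx^2)^2+e^{-2\psi}(dx^3)^2\right],\label{bulk}
\end{equation}
where $\nu$, $W$ and $\psi$ depend on $(t,l)$. Let subscripts $\pm$ denote $\partial_\pm=\frac12(\partial_t\pm\partial_l)$. The equations ${}^{(5)}R_{ii}=0$ and ${}^{(5)}R_{+-}=0$ are
\begin{equation}
W_{+-}=0,\qquad 2W\psi_{+-}+W_+\psi_-+W_-\psi_+=0,\qquad \nu_{+-}=\frac{W_+W_-}{3W^2}-\psi_+\psi_- .\label{lin}
\end{equation}
The remaining equations are $C_\pm=0$, where
\begin{equation}
C_\pm\equiv W\,{}^{(5)}R_{\pm\pm}=-W_{\pm\pm}+\frac{2W_\pm^2}{3W}+2\nu_\pm W_\pm-2W\psi_\pm^2 .
\end{equation}
On $l=0$ we prescribe
\begin{equation}
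W=a^3,\qquad \partial_lW=qa^2,\qquad\psi=0,\qquad\partial_l\psi=s,\qquad\nu=\partial_l\nu=0 .
\end{equation}
The first equation (\ref{lin}) gives, wherever $t\pm l\in I$,
\begin{equation}
W=\frac{a^3(t+l)+a^3(t-l)}2+\frac q2\int_{t-l}^{t+l}a^2(t')\,dt' .
\end{equation}
Let $\Delta$ be the set of points whose closed characteristic triangle, with base on $l=0$, lies in $\{W>0\}$. It is a neighbourhood of $l=0$, and it contains every point with $l\ge0$ and $t\pm l\in I$. The second equation (\ref{lin}) is a linear wave equation in two variables, so it has a unique smooth solution $\psi$ on $\Delta$. The third then gives $\nu$ by a double integral.

It remains to check that $C_\pm=0$. Using (\ref{lin}),
\[
\partial_-C_+=-\frac{2W_+^2W_-}{3W^2}+2\nu_{+-}W_+-2W_-\psi_+^2-4W\psi_+\psi_{+-}=0,
\]
and likewise $\partial_+C_-=0$. On $l=0$ we have $W_\pm=a^2(3\dot a\pm q)/2$, $W_{\pm\pm}=\partial_tW_\pm$, $\psi_\pm=\pm s/2$ and $\nu_\pm=0$. Therefore
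\[
C_\pm\big|_{l=0}=\frac a6\left[q^2-9(a\ddot a+\dot a^2)-3a^2s^2\right]=0 .
\]
So (\ref{bulk}) is Ricci-flat on $\Delta\times\mathbb T^3$. It induces (\ref{frw}) on $l=0$, and in the frame $(u,e_i)$ its extrinsic curvature there is
\begin{equation}
\bar K=\mathrm{diag}\left(0,\ \frac q{3a}+s,\ \frac q{3a},\ \frac q{3a}-s\right).\label{Kbar}
\end{equation}
We have proved the following.

\begin{theorem}\label{explicit}
Let $a>0$ be smooth on $I$. A bulk with $K(u,\cdot)=0$ exists if and only if $a\ddot a+\dot a^2$ is bounded above on $I$. In that case (\ref{bulk}) is one. In every such bulk, linearized normal displacements obey (\ref{osc}).
\end{theorem}

For the model (\ref{model}) the condition says that $a^2(\rho_m+4V-\dot\phi^2)$ is bounded above. It holds on every compact interval of time. For the power law of \cite{RM} it holds on $0<t<T$ for any $T$, and there
\begin{equation}
y\propto t^{1/2}\cos(\omega\ln t+\text{const}),\qquad\omega^2=3\sigma(\sigma-1)-\tfrac14 .
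\end{equation}
Displaced dark matter oscillates about our hypersurface, with an amplitude that decreases relative to the Hubble radius.

\section{Scenarios without symmetry}

A realistic universe is not exactly homogeneous, so we must ask whether confinement survives a perturbation of $g$ and $u$. As in the thin sandwich problem \cite{BF}, we reduce the constraints to an elliptic system for a covector field.

We need two standard facts \cite[Ch.~6]{Morrey}. First, for a smooth linear second order system satisfying the Legendre-Hadamard condition, the Dirichlet problem is Fredholm of index zero from $C^{2,1/2}$ to $C^{0,1/2}$. Second, weak solutions of linear analytic elliptic systems, and $C^{2,1/2}$ solutions of nonlinear ones, are analytic in the interior.

Let $a$ be analytic and $M=[t_1,t_2]\times\mathbb T^3\subset\Sigma$. Choose $q>0$ so that $s>0$ on a neighbourhood of $[t_1,t_2]$. Then $\bar K$ in (\ref{Kbar}) is analytic there. Its spatial eigenvalues satisfy $k_1>k_2>k_3$ and $k_2>0$.

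Take $\pi^{\alpha\beta}=K^{\alpha\beta}-\kappa g^{\alpha\beta}$ as the unknown, with background value $\bar\pi$. The constraints and the confinement condition are $\nabla_\alpha\pi^{\alpha\beta}=0$ and
\begin{equation}
\tfrac13(\pi^\alpha{}_\alpha)^2-\pi_{\alpha\beta}\pi^{\alpha\beta}=R,\qquad B_{\alpha\beta}\pi^{\alpha\beta}=0,\qquad B_{\alpha\beta}\equiv u_\alpha u_\beta+\tfrac13g_{\alpha\beta}.\label{alg}
\end{equation}
The differentials of the two algebraic conditions with respect to $\pi$ are $-2\bar K$ and $B=\frac13\mathrm{diag}(2,1,1,1)$, which are linearly independent. Let $\hat g=dt^2+a^2\delta_{ij}dx^idx^j$, and let $\sharp$ raise indices with $\hat g$.

Consider data $(g',u')$ close to $(g,u)$, and a symmetric tensor $\tau$ close to $\bar\pi$. By the implicit function theorem at each point, there are unique small $\lambda_1,\lambda_2$ such that
\[
\Pi(\tau)=\tau+\lambda_1\bar K^\sharp+\lambda_2B^\sharp
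\]
satisfies (\ref{alg}) for the primed data. Here $\bar K$ and $B$ keep their background values. The map $\Pi$ is analytic in the point, in $\tau$, and in the values of $g'$, $u'$ and $R'$. At the background, its derivative in $\tau$ is the $\hat g$-orthogonal projection $P$ onto the complement of $\bar K^\sharp$ and $B^\sharp$.

For a covector field $X$ put $\mathcal DX=(\nabla_{(\alpha}X_{\beta)})^\sharp$, with the background connection. It remains to solve
\begin{equation}
\nabla'_\alpha\,\Pi(\bar\pi+\mathcal DX)^{\alpha\beta}=0\ \text{ in }M,\qquad X=0\ \text{ on }\partial M.\label{ell}
\end{equation}
At the background $X=0$ is a solution, and the linearized operator is $(LX)^\beta=\nabla_\alpha(P\mathcal DX)^{\alpha\beta}$. Since $g$ and $\hat g$ have the same volume element,
\begin{equation}
-\int_MX_\beta(LX)^\beta=\int_M|P\mathcal DX|^2_{\hat g}.\label{energy}
\end{equation}

The Legendre-Hadamard condition holds unless, for some nonzero real covectors $\xi$ and $X$,
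\[
\xi_{(\alpha}X_{\beta)}=\lambda\bar K_{\alpha\beta}+\mu B_{\alpha\beta}=\mathrm{diag}\big(\tfrac23\mu,\ \lambda k_1+\tfrac13\mu,\ \lambda k_2+\tfrac13\mu,\ \lambda k_3+\tfrac13\mu\big).
\]
The left side is nonzero, and has at most one positive and at most one negative eigenvalue. If $\mu\ne0$, two of the spatial entries must therefore vanish. As the $k_i$ are distinct, this gives $\lambda=0$ and then $\mu=0$, a contradiction. If $\mu=0$, then $\lambda k_1$ and $\lambda k_2$ are nonzero and of equal sign, again a contradiction. So $L$ is strongly elliptic.

Suppose that $LX=0$ with zero boundary values. Then $P\mathcal DX=0$ by (\ref{energy}). Extended by zero to a slightly longer slab, $X$ is Lipschitz and satisfies $P\mathcal DX=0$ almost everywhere. It is thus a weak solution of $LX=0$ on that slab, and so it is analytic. Since it vanishes on an open set, $X=0$. The Dirichlet problem for $L$ is therefore an isomorphism.

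The left side of (\ref{ell}) is a $C^1$ map into $C^{0,1/2}$ of $X\in C^{2,1/2}$ and $(g',u')\in C^4$. The implicit function theorem gives a small solution $X$ for all data close enough to $(g,u)$. If the data are analytic, (\ref{ell}) is an analytic elliptic system and $X$ is analytic in the interior of $M$. We obtain an analytic confining solution $K'$ of (\ref{con}), uniformly close to $\bar K$. Its $J'$ is small, and (\ref{tidal}) gives the following.

\begin{theorem}\label{perturb}
Let $a$ be analytic, $M=[t_1,t_2]\times\mathbb T^3$ and $\delta>0$. There is $\epsilon>0$ with this property. For every analytic metric $g'$ and analytic unit timelike field $u'$ within $\epsilon$ of $(g,u)$ in $C^4(M)$, the interior of $(M,g')$ has an analytic bulk that confines $u'$ and satisfies $|\E-3\ddot a/a|<\delta$. If $\ddot a>0$ on $[t_1,t_2]$ and $\delta$ is small, this bulk traps.
\end{theorem}

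The theorem covers every sufficiently close analytic solution of an interacting quintessence model, including those with density perturbations, vorticity and gravitational waves. If the interaction accelerates the dark matter, its 5D acceleration equals the 4D one and is tangent to the hypersurface.

The obstruction to eternal trapping also survives without symmetry. Let $\Sigma=[t_0,\infty)\times\mathcal M$, with $\mathcal M$ closed and connected. Let $g=-\mathcal N^2dt^2+h_t$, and let $u$ be normal to the slices. Assume that $\rho>0$ and $\rho+p\ge0$; the latter holds for dust and quintessence. If a confining bulk has $\E\ge0$, then (\ref{tidal}) gives
\[
|J|^2\le8\pi G\rho\le\tfrac13\kappa^2,\qquad|S|^2\le\tfrac23\kappa^2 .
\]
So $\kappa$ never vanishes, and we may take $\kappa>0$. We multiply (\ref{balance}) by $\mathcal N$ and integrate over a slice. The term with $\nabla_\alpha J^\alpha$ drops out, leaving
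\[
\frac d{dt}\int\kappa\,dV\le m(t)\int\kappa\,dV,\qquad m(t)=\max_{\mathcal M}\ \mathcal N\big(\tfrac23\theta+|A|+|\varsigma|\big).
\]
Since $\kappa^2\ge24\pi G\rho$, it follows that $\int\sqrt\rho\,dV\le C\exp\int_{t_0}^tm\,dt$.

Define $a^3$ as the volume of a slice and $H=\dot a/a$. We say that the universe \emph{isotropizes} if $a\to\infty$, $H>0$ at late times, and
\[
\max_{\mathcal M}\big(|\mathcal N\theta-3H|+\mathcal N|A|+\mathcal N|\varsigma|\big)=o(H).
\]
Then $m=(2+o(1))H$, so the spatial mean of $\sqrt\rho$ is at most $a^{-1+o(1)}$. This proves our last result.

\begin{theorem}\label{nogo}
Consider an isotropizing universe as above, with $\rho+p\ge0$ and $\rho\ge\rho_0a^{-\gamma}$ for constants $\rho_0>0$ and $\gamma<2$. Then no confining bulk has $\E\ge0$ at all late times.
\end{theorem}

The scenario of \cite{RM} has $\gamma=2/\sigma<1$. Inhomogeneities that die away in the above sense cannot make its trapping eternal.

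\section{Final comments}

We have shown that interacting quintessence can be induced by a 5D vacuum in which gravity alone keeps the dark matter on our hypersurface. This holds for any potential and interaction with an analytic flat FRW solution, and for the whole history of that solution. It requires a bulk less symmetric than the universe it induces, except when $a^2$ is a polynomial of degree at most two. The best possible restoring force is $\E_q$ in (\ref{bound}). It ties trapping to acceleration: every compact accelerating epoch can be trapped, together with its small analytic perturbations, while a universe with an event horizon cannot be trapped for ever.

These results have limits. We confine the dark matter flow, and anything comoving with it, but not light or fast particles; confining all geodesics is impossible when $R\ne0$ \cite{SW}. The condition $\E>0$ refers to the sign of the tidal force, and it leads to the closed equation (\ref{osc}) when $J=0$. We make no claim of nonlinear orbital stability, nor that the bulks are geodesically complete. Finally, as in \cite{RM}, the geometry fixes the total induced energy-momentum tensor, and its division into dark matter and dark energy is part of the 4D model.

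\end{document}
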